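\documentclass[12pt,a4paper]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\tail}{\overline{\Phi}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\vol}{\mathrm{vol}}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theo}[lemma]{Theorem}
\newtheorem{coro}[lemma]{Corollary}
\newtheorem{prop}[lemma]{Proposition}
\allowdisplaybreaks

\title{Optimal stability of the simplex inequalities\\ for the mean width and the $\ell$-norm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
By theorems of Barthe and Schmuckenschl\"ager, the regular simplex has the largest $\ell$-norm and the smallest mean width among convex bodies in $\R^n$ whose L\"owner ellipsoid is the unit ball. B\"or\"oczky, Fodor and Hug showed that a relative deficit $\varepsilon$ in Barthe's inequality forces the body to be within distance $n^{26n}\varepsilon^{1/4}$ of a regular simplex. We prove that the Hausdorff distance and the relative volume difference are at most $Cn\varepsilon$ if $\varepsilon\le c/(n\log n)$. Both the bound and the range are optimal up to absolute constants. We also obtain estimates of optimal order in $\varepsilon$ and $n$ for Schmuckenschl\"ager's inequality, for the polar statements, and for the supports of centered isotropic measures.
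\end{abstract}

\section{Introduction}

Balls minimize the surface area and the mean width among convex bodies of given volume. Inequalities in the opposite direction require a normalization of the position of the body, and their extremizers tend to be simplices. The volume ratio inequalities of Ball \cite{Bal91} and Barthe \cite{Bar98} are the best known examples. This paper concerns their counterparts for the mean width and the $\ell$-norm, and determines how close to a simplex an almost extremal body has to be.

Let $n\ge2$. We write $B^n$ for the Euclidean unit ball, $V$ for volume, and $\gamma_n$ for the standard Gaussian measure on $\R^n$. The support function of a compact set $K$ is $h_K(x)=\max_{y\in K}\ip xy$, and the mean width $W(K)$ is twice the average of $h_K$ over $S^{n-1}$. If $K$ is a convex body with the origin in its interior, with gauge $\|\cdot\|_K$ and polar $K^\circ$, then its $\ell$-norm is
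\begin{equation}\label{ell}
\ell(K)=\int_{\R^n}\|x\|_K\,\gamma_n(dx)=\int_0^\infty(1-\gamma_n(tK))\,dt=\frac{\ell(B^n)}2\,W(K^\circ).
\end{equation}
A convex body is in L\"owner position if $B^n$ is the ellipsoid of least volume containing it, and in John position if $B^n$ is the ellipsoid of largest volume inside it. Polarity interchanges the two positions. Let $\Delta_n$ be a regular simplex inscribed in $B^n$, so that $\Delta_n^\circ=-n\Delta_n$.

\begin{theo}[Barthe \cite{Bar98b}, Schmuckenschl\"ager \cite{Sch99}]\label{classical}
Let $K\subset\R^n$ be in L\"owner position. Then
\begin{enumerate}
\item[\rm(i)] $\ell(K)\le\ell(\Delta_n)$, or equivalently $W(K^\circ)\le W(\Delta_n^\circ)$;
\item[\rm(ii)] $W(K)\ge W(\Delta_n)$, or equivalently $\ell(K^\circ)\ge\ell(\Delta_n^\circ)$.
\end{enumerate}
Only regular simplices give equality.
\end{theo}

A Borel measure $\mu$ on $S^{n-1}$ is isotropic if $\int u\otimes u\,d\mu=\Id$, and centered if $\int u\,d\mu=o$. By John's criterion \cite{Joh48,Bal92}, a body $K\subset B^n$ is in L\"owner position exactly when $K\cap S^{n-1}$ carries a finitely supported centered isotropic measure. By Carath\'eodory's theorem, this applies to $Z_\infty(\mu)=\conv\supp\mu$ for every centered isotropic $\mu$. In terms of these bodies, Theorem~\ref{classical} is a result of Li, Leng \cite{LiL12}.

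We denote the Hausdorff distance by $\delta_H$ and the volume of the symmetric difference by $\delta_\vol$. Stability versions of Theorem~\ref{classical} were established by B\"or\"oczky, Fodor, Hug \cite{BFH21}. For a relative deficit $\varepsilon$, their bounds in the settings of Theorems~\ref{Lowner}, \ref{John}~(i), \ref{width}~(i) and \ref{measures} below are between $n^{26n}\varepsilon^{1/4}$ and $n^{28n}\varepsilon^{1/4}$. In Theorems~\ref{John}~(ii) and \ref{width}~(ii) they are $n^{27}\varepsilon^{1/(4n)}$ and $n^{29}\varepsilon^{1/(4n)}$. Their examples show that the exponents of $\varepsilon$ cannot exceed $1$ and $1/n$, respectively.

There has been progress in two directions since. For origin symmetric bodies, the same authors \cite{BFH25} proved a linear estimate for the analogue of Theorem~\ref{classical}~(i), with a constant $n^{Cn^2}$, by an argument that avoids the reverse Brascamp--Lieb inequality. Paatur \cite{Paa26} proved that if a compact subset of the sphere carries an isotropic measure, then the excess of its mean width over that of an orthonormal basis controls linearly its Hausdorff distance from such a basis. His constant depends on the dimension and comes from a compactness argument. In a fixed dimension, the optimal exponents for Theorem~\ref{classical}~(ii) can be derived from his result.

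We determine the dependence on both $\varepsilon$ and $n$, for both parts of Theorem~\ref{classical}. Throughout, $c$ and $C$ are positive absolute constants whose values may change from line to line, and $\varepsilon\in(0,1)$.

\begin{theo}\label{Lowner}
Let $K\subset\R^n$ be in L\"owner position with $\ell(K)\ge(1-\varepsilon)\ell(\Delta_n)$. Then $\delta_H(K,T\Delta_n)\le Cn\log n\cdot\varepsilon$ for some $T\in O(n)$. If $\varepsilon\le c/(n\log n)$, then $T$ can be chosen so that
\begin{enumerate}
\item[\rm(i)] $\delta_\vol(K,T\Delta_n)\le Cn\varepsilon\,V(\Delta_n)$,
\item[\rm(ii)] $\delta_H(K,T\Delta_n)\le Cn\varepsilon$.
\end{enumerate}
\end{theo}

In particular, $\delta_\vol(K,T\Delta_n)\le Cn\log n\,V(B^n)\,\varepsilon$ for every $\varepsilon$, and the factor in front of $\varepsilon$ is bounded in $n$.

\begin{theo}\label{John}
Let $K\subset\R^n$ be in John position with $\ell(K)\le(1+\varepsilon)\ell(\Delta_n^\circ)$. Then there is a $T\in O(n)$ such that
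\begin{enumerate}
\item[\rm(i)] $\delta_\vol(K,T\Delta_n^\circ)\le(Cn)^{n/2}\varepsilon$,
\item[\rm(ii)] $\delta_H(K,T\Delta_n^\circ)\le Cn^{3/2}\varepsilon^{1/n}$.
\end{enumerate}
\end{theo}

\begin{theo}\label{width}
Let $K$ be a convex body in $\R^n$.
\begin{enumerate}
\item[\rm(i)] If $K$ is in John position and $W(K)\ge(1-\varepsilon)W(\Delta_n^\circ)$, then $\delta_H(K,T\Delta_n^\circ)\le Cn^2\log n\cdot\varepsilon$ for some $T\in O(n)$.
\item[\rm(ii)] If $K$ is in L\"owner position and $W(K)\le(1+\varepsilon)W(\Delta_n)$, then $\delta_H(K,T\Delta_n)\le C\varepsilon^{1/n}$ for some $T\in O(n)$.
\end{enumerate}
\end{theo}

\begin{theo}\label{measures}
Let $\mu$ be a centered isotropic measure on $S^{n-1}$, and let $d(\mu)$ be the least Hausdorff distance between $\supp\mu$ and the vertex set of a regular simplex inscribed in $B^n$. Assume that
\begin{enumerate}
\item[\rm(a)] $\ell(Z_\infty(\mu))\ge(1-\varepsilon)\ell(\Delta_n)$, equivalently $W(Z_\infty(\mu)^\circ)\ge(1-\varepsilon)W(\Delta_n^\circ)$, or
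\item[\rm(b)] $W(Z_\infty(\mu))\le(1+\varepsilon)W(\Delta_n)$, equivalently $\ell(Z_\infty(\mu)^\circ)\le(1+\varepsilon)\ell(\Delta_n^\circ)$.
\end{enumerate}
Then $d(\mu)\le Cn\log n\cdot\varepsilon$. If $\varepsilon\le c/(n\log n)$, then $d(\mu)\le Cn\varepsilon$ in case {\rm(a)} and $d(\mu)\le Cn\sqrt{\log n}\,\varepsilon$ in case {\rm(b)}.
\end{theo}

Section~\ref{secopt} shows that each of these estimates is optimal up to the value of $C$. The range $\varepsilon\le c/(n\log n)$ is optimal as well, since there are examples with deficit $C/(n\log n)$ whose distance from every regular simplex is at least $c$. For Theorems~\ref{Lowner}, \ref{width}~(i) and \ref{measures}~(a), the linear order appears to be new even in a fixed dimension. In the remaining cases the new point is the dependence on $n$. We also find the optimal order of the constant in Paatur's theorem (Section~\ref{secB}).

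Like \cite{Bar98b,Sch99,BFH21}, we lift the problem to $\R^{n+1}$ and use Barthe's transportation proof of the Brascamp--Lieb inequality and its reverse for truncated Gaussians. The plan of gaining from a stable form of the Ball--Barthe determinant inequality comes from B\"or\"oczky, Hug \cite{BoH17} and \cite{BFH21}. Their stable form uses the Cauchy--Binet formula and loses a factor $n^{Cn}$. We replace it by a dimension-free one (Section~\ref{secBB}) and truncate at a level of order $\sqrt{\log n}$ (Section~\ref{secBL}). This forces the measure to split into $n+1$ clusters and a small remainder (Section~\ref{seccluster}). Barycenters of clusters and the associated variance decomposition also appear in Paatur's local argument \cite{Paa26}. In Sections~\ref{secmax}--\ref{secA} we show that the simplex of barycenters is almost extremal, and that each further point of the body has a first-order effect.

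The recent stability theorems for Brascamp--Lieb inequalities in \cite{Amm26,BeC26} describe almost extremal functions for a given datum. Here the functions are given and the datum is to be described.

\section{Discrete isotropic measures and the lift to $\R^{n+1}$}\label{seclift}

We write $x\lesssim y$ for $x\le Cy$, and $x\asymp y$ if $x\lesssim y\lesssim x$. Put $N=n+1$, let $e_1,\ldots,e_N$ be the standard basis of $\R^N$, and set
$$
\one=e_1+\cdots+e_N,\qquad H=\{x\in\R^N:\ip x\one=1\},\qquad\Delta=\conv\{e_1,\ldots,e_N\}.
$$
We identify $\R^n$ with $\one^\perp$. The \emph{lift} $x\mapsto\sqrt{n/N}\,x+\one/N$ is a similarity of $\R^n$ onto $H$. It maps $B^n$ onto $H\cap B^N$ and, we may assume, $\Delta_n$ onto $\Delta$. The group $O(n)$ corresponds to $\mathcal O=\{O\in O(N):O\one=\one\}$. A measure on $S^{n-1}$ is centered and isotropic if and only if $N/n$ times its image is isotropic on $S^{N-1}$. Volumes of subsets of $H$ are $n$-dimensional.

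Let $L$ be the lift of a body $K$ in L\"owner position. Then $L$ contains the finite support $S$ of an isotropic measure $\nu$ on $S^{N-1}$, and we have $\nu(S)=N$ and $\int v\,d\nu=\one$. The lift of $-K^\circ/n$ is
$$
L^*=\{f\in H:\ip fx\ge0\text{ for all }x\in L\}.
$$
For $f\in L^*$,
\begin{equation}\label{dual}
\int\ip fv\,d\nu(v)=1\quad\text{and}\quad\|f\|\le1,
\end{equation}
the latter because $\|f\|^2=\int\ip fv^2d\nu\le\|f\|\int\ip fv\,d\nu$.

Let $X$ be a standard Gaussian vector in $\R^N$, and put $X_v=\ip Xv$ and $w(A)=\E h_A(X)$. Let $a_k$ be the expected maximum of $k$ independent standard Gaussian variables, so that $w(\Delta)=a_N\asymp\sqrt{\log n}$. By \eqref{ell},
\begin{equation}\label{dictionary}
\frac{w(L^*)}{a_N}=\frac{\ell(K)}{\ell(\Delta_n)}=\frac{W(K^\circ)}{W(\Delta_n^\circ)},\qquad
\frac{w(L)}{a_N}=\frac{W(K)}{W(\Delta_n)}=\frac{\ell(K^\circ)}{\ell(\Delta_n^\circ)}.
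\end{equation}

We use the geometric Brascamp--Lieb inequality \cite{BrL76,Bal89} in Gaussian form. If unit vectors $v_i$ and weights $c_i>0$ satisfy $\sum_ic_iv_i\otimes v_i\le\Id$, and $f_i\ge0$ are measurable, then
\begin{equation}\label{BL}
\E\prod_if_i(X_{v_i})^{c_i}\le\prod_i\Big(\int f_i\,d\gamma_1\Big)^{c_i}.
\end{equation}
The usual statement assumes that the sum equals $\Id$. To reduce to it, add eigenvectors of the difference and attach the function $1$ to them.

Let $g$ and $\Phi$ be the standard Gaussian density and distribution function, and let $\tail=1-\Phi$. The classical bounds
\begin{equation}\label{Mills}
\frac{s\,g(s)}{1+s^2}<\tail(s)<\frac{g(s)}s\qquad(s>0)
\end{equation}
give $g(s+t/s)\asymp s\tail(s)$ and $\tail(s+t/s)\asymp\tail(s)$ for $s\ge4$ and $|t|\le4$. We use these relations without further comment. For a small absolute constant $p>0$, define $\tau$ and $\omega$ by
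$$
N\tail(\tau)=p,\qquad\omega=\tail(\tau)/\tau.
$$
Then $\int_\tau^\infty\tail\le\omega$. By choosing $p$ small we make $\tau$ larger than any given constant, for all $n$ at once.

The theorems will be deduced from the following two statements, in which $0<\vartheta\le\vartheta_0$ for a small absolute constant $\vartheta_0$. The implicit constants in their proofs depend neither on $p$ nor on $\vartheta_0$, and only finitely many smallness conditions are imposed on these two numbers.

\begin{prop}\label{propA}
If $w(L^*)\ge a_N-\vartheta\omega$, then there is an $O\in\mathcal O$ such that
\begin{enumerate}
\item[\rm(i)] $\delta_H(L,O\Delta)\lesssim\vartheta/\tau^2$ and $\delta_H(L\cap S^{N-1},\{Oe_1,\ldots,Oe_N\})\lesssim\vartheta/\tau^2$,
\item[\rm(ii)] $\delta_H(L^*,O\Delta)\lesssim\vartheta$,
\item[\rm(iii)] $\delta_\vol(L,O\Delta)\lesssim(\vartheta/\tau^2)V(\Delta)$.
\end{enumerate}
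\end{prop}

\begin{prop}\label{propB}
If $w(L)\le a_N+\vartheta\omega$, then there is an $O\in\mathcal O$ such that
$$
\delta_H(L\cap S^{N-1},\{Oe_1,\ldots,Oe_N\})\lesssim\vartheta/\tau.
$$
\end{prop}

\section{A dimension-free stability version of the Ball--Barthe inequality}\label{secBB}

For $a:S\to(0,\infty)$, put
$$
J(a)=\log\det\Big(\int a(v)\,v\otimes v\,d\nu\Big)-\int\log a\,d\nu.
$$
The Ball--Barthe inequality states that $J(a)\ge0$.

\begin{lemma}\label{BB}
If $\kappa:S\to[0,1]$ satisfies $|\kappa(u)-\kappa(v)|\le|\log a(u)-\log a(v)|$ for all $u,v\in S$, then
$$
J(a)\ge\frac1{4e}\iint\ip uv^2(\kappa(u)-\kappa(v))^2\,d\nu(u)\,d\nu(v).
$$
\end{lemma}

\begin{proof}
By linear interpolation, $\kappa=k(\log a)$ for a $1$-Lipschitz function $k:\R\to[0,1]$. Let $A=\int a(v)\,v\otimes v\,d\nu$ have eigenvalues $\alpha_j$ and orthonormal eigenvectors $w_j$. Each $\ip v{w_j}^2d\nu(v)$ is a probability measure under which $a$ has mean $\alpha_j$, and these measures add up to $\nu$. Hence
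$$
J(a)=\sum_j\int\Big(\frac{a(v)}{\alpha_j}-1-\log\frac{a(v)}{\alpha_j}\Big)\ip v{w_j}^2\,d\nu(v).
$$
Put $r(v)=\kappa(v)v-k(\log A)v$. Since $e^x-1-x\ge e^{-1}\min\{1,x^2\}$ for $x\in\R$, we get
$$
J(a)\ge\frac1e\sum_j\int(\kappa(v)-k(\log\alpha_j))^2\ip v{w_j}^2\,d\nu=\frac1e\int\|r\|^2\,d\nu.
$$
As $k(\log A)$ is symmetric, $(\kappa(u)-\kappa(v))\ip uv=\ip{r(u)}v-\ip u{r(v)}$. By isotropy, the double integral of the square of this expression is at most $4\int\|r\|^2d\nu$.
\end{proof}

\section{The transportation map and the (reverse) Brascamp--Lieb inequality for half-lines}\label{secBL}

For $s\in\R$, define $\psi:\R\to(-\infty,s)$ by $\Phi(\psi(y))=\Phi(s)\Phi(y)$, and let $\varphi$ be its inverse. Thus $\psi$ transports $\gamma_1$ to its normalized restriction to $(-\infty,s)$, and
\begin{equation}\label{transport}
g(\psi(y))\psi'(y)=\Phi(s)g(y),\qquad g(\varphi(x))\varphi'(x)=g(x)/\Phi(s).
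\end{equation}

\begin{lemma}\label{slope}
There is an absolute constant $\alpha\in(0,1)$ such that for $s\ge4$ the functions $-\log\psi'$ and $\log\varphi'$ are non-decreasing, and their derivatives are at least $s/2$ on
$$
I_+=\Big[s+\frac1s,\ s+\frac{1+\alpha}s\Big]\quad\text{and}\quad I_-=\Big[s-\frac\alpha s,\ s\Big),
$$
respectively.
\end{lemma}

\begin{proof}
Let $R=\Phi/g$. By \eqref{Mills}, the derivatives $R'(x)=1+xR(x)$ and $(xR(x))'=x+(1+x^2)R(x)$ are positive on $\R$. Since $\psi(y)<y$, it follows from \eqref{transport} that $\psi'(y)=R(\psi(y))/R(y)\le1$ and
$$
(-\log\psi')'(y)=y-\psi(y)\psi'(y)=\frac{yR(y)-\psi(y)R(\psi(y))}{R(y)}\ge0.
$$
If $y\ge s+1/s$, then $-s\le\psi(0)\le\psi(y)<s$, so $\psi'(y)\le g(y)/g(s)\le1/e$. Hence $(-\log\psi')'(y)\ge y-s/e\ge s/2$.

Next, $\log\varphi'=(-\log\psi')\circ\varphi$ and $\varphi'\ge1$. For $x\in I_-$ we have $\Phi(s)\tail(\varphi(x))=\Phi(s)-\Phi(x)\lesssim\alpha\tail(s)$. Thus $\varphi(x)\ge s+1/s$ if $\alpha$ is small, and the chain rule finishes the proof.
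\end{proof}

We measure the distance of $\nu$ from an orthonormal basis by
$$
D=\iint\ip uv^2\min\{1,\tau^2\|u-v\|^2\}\,d\nu(u)\,d\nu(v)\le N,
$$
and we consider the sets
$$
\mathcal K_s=\{x\in\R^N:h_S(x)\le s\},\qquad
\mathcal C_s=\Big\{\int\theta(v)v\,d\nu:\ \theta:S\to(-\infty,s]\Big\}.
$$

\begin{prop}\label{BLstab}
We have $\gamma_N(\mathcal K_s)\le\Phi(s)^N\le\gamma_N(\mathcal C_s)$ for all $s\in\R$. If $s\ge\tau$, then
$$
\gamma_N(\mathcal K_s)+c\,\tail(s)D\le\Phi(s)^N\le\gamma_N(\mathcal C_s)-c\,\tail(s)D.
$$
\end{prop}

\begin{proof}
Following Barthe \cite{Bar98}, consider
$$
\Psi(y)=\int\psi(\ip yv)v\,d\nu\quad(y\in\R^N),\qquad
\Theta(x)=\int\varphi(\ip xv)v\,d\nu\quad(x\in\operatorname{int}\mathcal K_s).
$$
Both maps are gradients of strictly convex functions and hence injective, and $\Psi$ takes values in $\mathcal C_s$. Let $J_+$ and $J_-$ be the random variables $J(a)$ for $a(v)=\psi'(X_v)$ and $a(v)=\varphi'(X_v)$, respectively. We integrate the Gaussian density over the images of $\Psi$ and $\Theta$. Changing variables, and using \eqref{transport} and $\|\int\theta(v)v\,d\nu\|^2\le\int\theta^2d\nu$, we obtain
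\begin{equation}\label{withdeficit}
\gamma_N(\mathcal C_s)\ge\Phi(s)^N\,\E e^{J_+},\qquad\Phi(s)^N\ge\E\big[e^{J_-};X\in\mathcal K_s\big].
\end{equation}
This proves the first assertion.

Let $s\ge\tau$, so that $\Phi(s)^N\ge1-p$. Let $I$ be $I_+$ or $I_-$, and let $I'$ be its middle third. Then $\gamma_1(I')\asymp\tail(s)$. Define $k(x)$ as $s/2$ times the length of $I\cap(-\infty,x]$. By Lemmas~\ref{BB} and \ref{slope},
\begin{equation}\label{Jlower}
J_\pm\gtrsim\iint\ip uv^2(k(X_u)-k(X_v))^2\,d\nu\,d\nu.
\end{equation}
We claim that for unit vectors $u,v$ and any event $E$,
\begin{equation}\label{anti}
\Prob(E,\,X_u\in I')\ge\frac{\gamma_1(I')}4\ \Longrightarrow\
\E\big[(k(X_u)-k(X_v))^2;E\big]\gtrsim\tail(s)\min\{1,\tau^2\|u-v\|^2\}.
\end{equation}
Let $u\ne v$ and $\rho=\ip uv$. Given $X_u=x\in I'$, the difference $X_u-X_v$ is Gaussian with mean $(1-\rho)x$ and variance $1-\rho^2$. If $\rho\ge0$, the variance is at least $\|u-v\|^2/2$, and if $\rho<0$, the mean is at least $4$. In both cases $|X_u-X_v|\ge\min\{1,\|u-v\|\}/16$ with conditional probability at least $7/8$. Moreover, $|k(x)-k(y)|\gtrsim\min\{1,s|x-y|\}$ for $x\in I'$ and all $y$. This proves \eqref{anti}.

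Taking the whole probability space for $E$, we get $\E J_+\gtrsim\tail(s)D$. By \eqref{withdeficit}, this is the estimate for $\mathcal C_s$.

For $\mathcal K_s$ we take $I=I_-$. We may assume $\gamma_N(\mathcal K_s)\ge1/2$, since $\tail(s)D\le p$. Let
$$
S'=\{u\in S:\Prob(X_u\in I'\mid X\in\mathcal K_s)<\gamma_1(I')/2\}.
$$
If $u\notin S'$, then \eqref{anti} applies to $E=\{X\in\mathcal K_s\}$. The points $u\in S'$ contribute at most $\nu(S')$ to $D$. So \eqref{withdeficit} and \eqref{Jlower} give
$$
\Phi(s)^N-\gamma_N(\mathcal K_s)\gtrsim\tail(s)(D-\nu(S')).
$$
Now apply \eqref{BL} to $\nu$, with the indicator of $(-\infty,s]$ for $u\notin S'$, and with the same function lowered to $1/2$ on $I'$ for $u\in S'$. Jensen's inequality, applied conditionally on $X\in\mathcal K_s$ to the left side of \eqref{BL}, yields
$$
\gamma_N(\mathcal K_s)\,2^{-\gamma_1(I')\nu(S')/2}\le\Phi(s)^Ne^{-\gamma_1(I')\nu(S')/2}.
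$$
Hence also $\Phi(s)^N-\gamma_N(\mathcal K_s)\gtrsim\tail(s)\nu(S')$. The two estimates together finish the proof.
\end{proof}

For a compact set $A\subset\R^N$, put $w_\tau(A)=\E(h_A(X)-\tau)_+=\int_\tau^\infty\Prob(h_A(X)>s)\,ds$.

\begin{coro}\label{Dsmall}
Under the hypothesis of Proposition~\ref{propA}, we have $w_\tau(L^*)\ge w_\tau(\Delta)-\vartheta\omega$. Under that of Proposition~\ref{propB}, we have $w_\tau(L)\le w_\tau(\Delta)+\vartheta\omega$. In both cases $D\lesssim\vartheta$.
\end{coro}

\begin{proof}
By \eqref{dual}, $h_{L^*}\le s$ on $\mathcal C_s$, and clearly $\{h_L\le s\}\subset\mathcal K_s$. So the integrands in
$$
a_N-w(L^*)=\int_\R\big(\Prob(h_{L^*}(X)\le s)-\Phi(s)^N\big)ds,\quad
w(L)-a_N=\int_\R\big(\Phi(s)^N-\Prob(h_L(X)\le s)\big)ds
$$
are non-negative, and they are at least $c\,\tail(\tau)D$ on $[\tau,\tau+1/\tau]$. Restrict the integrals to $[\tau,\infty)$ and to this interval.
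\end{proof}

\section{An almost regular simplex}\label{seccluster}

In this section and the next, we assume only that $D\lesssim\vartheta$. Given disjoint non-empty sets $A_1,A_2,\ldots\subset S$ with remainder $A_0=S\setminus\bigcup_{i\ge1}A_i$, we write
$$
m_i=\nu(A_i),\qquad b_i=\frac1{m_i}\int_{A_i}v\,d\nu\in L,\qquad\eta=\nu(A_0),
$$
$$
\Lambda=\sum_im_i\,b_i\otimes b_i,\qquad
\Xi=\sum_i\int_{A_i}(v-b_i)\otimes(v-b_i)\,d\nu,\qquad\sigma^2=\tr\Xi,
$$
where $i\ge1$. Isotropy means that
\begin{equation}\label{decomp}
\Id=\Lambda+\Xi+\int_{A_0}v\otimes v\,d\nu.
\end{equation}
Let $U$ be the matrix with columns $b_i$, and let $G=U^tU$. We write $\|\cdot\|_\HS$ for the Hilbert--Schmidt norm, and $\|\cdot\|_1$ for the sum of the absolute values of the entries of a vector or a matrix.

\begin{lemma}\label{clusters}
There are $u_1,\ldots,u_N\in S$ such that the sets $A_i=\{v\in S:\|v-u_i\|\le2/\tau\}$ are disjoint and have the following properties.
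\begin{enumerate}
\item[\rm(i)] $\eta\lesssim\vartheta$ and $\sum_i(1-\|b_i\|)\lesssim\sigma^2\lesssim\vartheta/\tau^2$.
\item[\rm(ii)] $\|\Lambda-\Id\|_\HS+\|G-\Id\|_\HS+\sum_i|m_i-1|\lesssim\eta+\sigma^2$.
\item[\rm(iii)] If every point of $S$ is within distance $r\le1/\tau$ of some $b_j$, then $\eta=0$, and $\|u_j-b_j\|\le r$ for all $j$.
\end{enumerate}
\end{lemma}

\begin{proof}
Call $u\in S$ good if $\int\ip uv^2\min\{1,\tau^2\|u-v\|^2\}\,d\nu(v)\le1/10$. The other points have total mass at most $10D$. Since $\int\ip uv^2d\nu(v)=1$, the ball of radius $1/\tau$ about a good point has mass at least $9/10$. If $u,u'$ are good and $\|u-u'\|>2/\tau$, then the ball about $u'$ gives
$$
\tfrac9{10}\big(|\ip u{u'}|-1/\tau\big)_+^2\le\tfrac1{10}.
$$
Hence $|\ip u{u'}|\le1/2$ and $\|u-u'\|\ge1$.

Take a maximal family $u_1,\ldots,u_k$ of good points with mutual distances greater than $2/\tau$. The sets $A_i$ cover the good points and have mutual distances at least $1/2$. Also $m_i\ge9/10$ and $\eta\le10D$. For $u,v\in A_i$ we have $\ip uv\ge1/2$ and $\tau\|u-v\|\le4$, so
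$$
D\ge\frac{\tau^2}{64}\sum_i\int_{A_i}\int_{A_i}\|u-v\|^2\,d\nu\,d\nu=\frac{\tau^2}{32}\sum_im_i\int_{A_i}\|v-b_i\|^2\,d\nu\gtrsim\tau^2\sigma^2.
$$
As $\sigma^2=\sum_im_i(1-\|b_i\|^2)$, this gives the bounds in (i).

By \eqref{decomp}, $\Id-\Lambda$ is positive semidefinite with trace $\eta+\sigma^2<1$. So $\Lambda$ is invertible and $k\ge N$. Let $G'$ be the Gram matrix of the vectors $\sqrt{m_i}\,b_i$. Its diagonal entries are at least $4/5$. By the Cauchy--Schwarz inequality, the squares of its other entries add up to at most
$$
\sum_{i\ne j}\int_{A_i}\int_{A_j}\ip uv^2\,d\nu\,d\nu\le D.
$$
Thus $G'$ is invertible, and $k=N$.

Now $G'$ and $\Lambda$ have the same spectrum, so $\Id-G'$ is also positive semidefinite with trace $\eta+\sigma^2$. This bounds $\|\Id-\Lambda\|_\HS$, $\|\Id-G'\|_\HS$ and $\sum_i|1-m_i\|b_i\|^2|$ by $\eta+\sigma^2$, and (ii) follows.

For (iii), note that $\|u_j-b_j\|\le2/\tau$, while the $b_i$ have mutual distances at least $1$ by (ii). So the barycenter within distance $r$ of $u_j$ is $b_j$. Every point of $S$ is then within distance $2r\le2/\tau$ of some $u_j$.
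\end{proof}

We fix these clusters, and we assume that $\vartheta_0$ is so small that the left side of (ii) is at most $1/100$.

\begin{lemma}\label{rotation}
If $\eta=0$, then there is an $O\in\mathcal O$ with $\|O-U\|_\HS\lesssim\sigma^2$. If moreover $\|G-\Id\|_1\le c$, then the same $O$ satisfies $\|U^{-1}O-\Id\|_1\lesssim\|G-\Id\|_1+\sigma^2$.
\end{lemma}

\begin{proof}
Let $m=(m_1,\ldots,m_N)$. Then $Um=\one$, $U^t\one=\one$ and $\ip m\one=N$. Put $Y=(\one-m)\one^t/N$ and $U_0=U(\Id-Y)$. Both $U_0$ and $U_0^t$ fix $\one$. Hence $O=U_0(U_0^tU_0)^{-1/2}$ belongs to $\mathcal O$, and
$$
U^{-1}O=(\Id-Y)\big((\Id-Y)^tG(\Id-Y)\big)^{-1/2}.
$$
The norms $\|\cdot\|_\HS$ and $\|\cdot\|_1$ are submultiplicative and invariant under transposition, and $\|Y\|_\HS\le\|Y\|_1=\sum_i|m_i-1|\lesssim\sigma^2$. Both assertions follow by expanding the inverse square root in a binomial series.
\end{proof}

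\begin{lemma}\label{pointed}
Let $x_1,\ldots,x_N\in B^N$ satisfy $\ip{x_i}{x_j}\le1/2$ for $i\ne j$. A unit vector within distance $r$ of $\conv\{x_1,\ldots,x_N\}$ is within distance $9r$ of some $x_j$.
\end{lemma}

\begin{proof}
Let $x'=\sum_i\lambda_ix_i$ be the nearest point of the convex hull, and let $\lambda_j$ be the largest coefficient. Then
$$
1-2r\le\|x'\|^2\le\tfrac12\Big(1+\sum_i\lambda_i^2\Big)\le\tfrac12(1+\lambda_j).
$$
Hence $\|x'-x_j\|\le2(1-\lambda_j)\le8r$.
\end{proof}

\section{Gaussian maxima over almost orthonormal systems}\label{secmax}

Besides the barycenters, we need the vectors
$$
z_i=(\Lambda+\Xi)\Lambda^{-1}b_i=b_i+\Xi\Lambda^{-1}b_i.
$$
They lie in $H$ because $\Xi\one=o$. The matrices $U$ and $\Lambda^{-1}U$ have bounded operator norm. Therefore $\sum_i\|z_i-b_i\|^2\lesssim\|\Xi\|_\HS^2$ and
$$
\sum_i|\ip{b_i}{\Xi\Lambda^{-1}b_i}|\le\|\Xi^{1/2}U\|_\HS\,\|\Xi^{1/2}\Lambda^{-1}U\|_\HS\lesssim\tr\Xi.
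$$
With Lemma~\ref{clusters}~(i), this gives
\begin{equation}\label{zi}
\Big(\sum_i\|z_i-b_i\|^2\Big)^{1/2}+\sum_i\big|\|z_i\|-1\big|\lesssim\sigma^2\lesssim\vartheta/\tau^2.
\end{equation}

\begin{lemma}\label{base}
We have
\begin{enumerate}
\item[\rm(i)] $w_\tau(\{b_1,\ldots,b_N\})\ge w_\tau(\Delta)-C\vartheta\omega$,
\item[\rm(ii)] $w_\tau(\{z_1,\ldots,z_N\})\le w_\tau(\Delta)+C\vartheta\omega$.
\end{enumerate}
\end{lemma}

Part (ii) is a local and approximate form of Mulgund's comparison theorem \cite{Mul26}, which settled the simplex mean width conjecture. We give a direct proof.

\begin{proof}
Let $\xi$ be a standard Gaussian variable. For $0<r\le1+\tau^{-2}$, the derivative of $r\mapsto\E(r\xi-\tau)_+$ is $g(\tau/r)\lesssim\tau^2\omega$. Hence replacing one $b_i$ or $z_i$ by the unit vector in its direction changes $w_\tau$ by at most $C\tau^2\omega$ times the change in length. By Lemma~\ref{clusters}~(i) and \eqref{zi}, the total change is at most $C\vartheta\omega$. So it suffices to treat $\hat b_i=b_i/\|b_i\|$ and $\hat z_i=z_i/\|z_i\|$. Let $s\ge\tau$.

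(i) Apply \eqref{BL} to the vectors $\hat b_i$ with the weights $m_i\|b_i\|^2$, whose sum is $N-\eta-\sigma^2$. It gives
$$
\Prob\big(\max_iX_{\hat b_i}\le s\big)\le\Phi(s)^{N-\eta-\sigma^2}\le\Phi(s)^N+C\vartheta\tail(s).
$$
Now integrate over $s\ge\tau$.

(ii) Let $\Gamma$ be the Gram matrix of the $\hat z_i$, let $M=\Gamma^{-1}-\Id$, and let $Y=(X_{\hat z_i})_i$. By Lemma~\ref{clusters} and \eqref{zi}, both $\|\Gamma-\Id\|_\HS$ and $\|M\|_\HS$ are at most $C\vartheta$. Also $\E\ip{MY}Y=\tr(M\Gamma)=0$. We apply $\psi$ coordinatewise as a change of variables. By \eqref{transport} and Jensen's inequality,
\begin{align*}
\Prob\big(\max_iY_i\le s\big)&=\Phi(s)^N\,\E\exp\Big(\tfrac12\ip{MY}Y-\tfrac12\ip{M\psi(Y)}{\psi(Y)}\Big)\\
&\ge\Phi(s)^N\exp\Big(-\tfrac12\E\ip{M\psi(Y)}{\psi(Y)}\Big).
\end{align*}
Let $\beta_k$ be the coefficients of $\psi$ with respect to the orthonormal Hermite polynomials. Then
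$$
\E\ip{M\psi(Y)}{\psi(Y)}=\sum_{k\ge0}\beta_k^2\sum_{i,j}M_{ij}\Gamma_{ij}^k.
$$
The term $k=1$ vanishes. For $k\ge2$, since $\tr M=\tr(M(\Id-\Gamma))$, the inner sum is at most $2\|M\|_\HS\|\Gamma-\Id\|_\HS\lesssim\vartheta$. Talagrand's inequality \cite{Tal96} bounds the quadratic cost of the monotone map from $\gamma_1$ to a probability measure by twice the relative entropy of that measure. Here it gives
$$
\sum_{k\ge2}\beta_k^2\le\E(\psi(\xi)-\xi)^2\le-2\log\Phi(s)\lesssim\tail(s).
$$
For $k=0$, let $q=(1/\|z_i\|)_i=(\ip{\hat z_i}\one)_i$. Then $\ip{\Gamma^{-1}q}q=\|\one\|^2=N$, so
$$
|\ip{M\one}\one|=|\ip{\Gamma^{-1}\one}\one-\ip{\Gamma^{-1}q}q|\lesssim\sqrt N\,\|\one-q\|\lesssim\sqrt N\,\vartheta.
$$
Moreover, $\beta_0=-g(s)/\Phi(s)$ and $N\tail(s)\le1$, so $\beta_0^2\sqrt N\lesssim s^2\tail(s)^{3/2}\lesssim\tail(s)$. Altogether $\Prob(\max_iY_i\le s)\ge\Phi(s)^N-C\vartheta\tail(s)$, and we integrate over $s\ge\tau$.
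\end{proof}

\begin{lemma}\label{union}
Let $Y_i$ be at most $N$ centered Gaussian variables with standard deviations at most $1+\tau^{-2}$. If $\alpha_i\in[0,0.9]$ and $\sum_i\alpha_i^2\le4$, then with probability at least $9/10$ we have $Y_i\le(1-\alpha_i)\tau$ for all $i$.
\end{lemma}

\begin{proof}
The indices with $\alpha_i\le\tau^{-2}$ contribute at most $N\tail(\tau-2/\tau)\lesssim p$ to the probability of failure. There are at most $4\tau^4$ other indices, and each contributes at most $\tail(\tau/20)$. Both totals are below $1/20$ if $p$ is small.
\end{proof}

\section{Proof of Proposition~\ref{propB}}\label{secB}

By Corollary~\ref{Dsmall} and Lemma~\ref{base}~(i), the non-negative random variable
$$
Q=(h_L(X)-\tau)_+-\big(\max_iX_{b_i}-\tau\big)_+
$$
satisfies $\E Q\lesssim\vartheta\omega$.

Let $u\in L\cap S^{N-1}$, choose $j$ maximizing $\ip u{b_j}$, and put $r=\|u-b_j\|$. Since $\sum_i\ip u{b_i}^2\le1$, we have $\ip u{b_i}\le1/\sqrt2$ for $i\ne j$. Condition on $X_u=t\in[\tau+1/\tau,\tau+2/\tau]$. Then $X_{b_i}=t\ip u{b_i}+X_{b_i'}$, where $b_i'$ is the projection of $b_i$ onto $u^\perp$.

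By Lemma~\ref{union} with $\alpha_i=t\ip u{b_i}_+/\tau$, we have $X_{b_i}\le\tau$ for all $i\ne j$ with conditional probability at least $0.9$. With conditional probability at least $\tail(1)>0.15$ we have $X_{b_j'}\le-\|b_j'\|$, and then
$$
X_u-X_{b_j}\ge1-\ip u{b_j}+\|b_j'\|\ge r.
$$
If both events occur, then $Q\ge\min\{1/\tau,r\}$. Consequently,
$$
\omega\min\{1,\tau r\}=\tail(\tau)\min\{1/\tau,r\}\lesssim\E Q\lesssim\vartheta\omega.
$$
As $\vartheta_0$ is small, this means that $r\le C\vartheta/\tau\le1/\tau$. Lemma~\ref{clusters}~(iii) now gives $\eta=0$ and $\|u_j-b_j\|\lesssim\vartheta/\tau$ for every $j$. Lemma~\ref{rotation} provides $O\in\mathcal O$ with $\|Oe_j-b_j\|\lesssim\vartheta/\tau^2$, which proves the proposition.\hfill$\Box$

\medskip\noindent{\bf Remark.} In this proof the condition $L\subset H$ served only to arrange $O\one=\one$. Without it, take $O=UG^{-1/2}$. Since $\omega^{-1}\asymp N\sqrt{\log N}$ once $p$ is fixed, every compact $A\subset S^{N-1}$ that carries an isotropic measure satisfies
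$$
\min_{O\in O(N)}\delta_H(A,\{Oe_1,\ldots,Oe_N\})\le CN\sqrt{\log N}\,(w(A)-a_N).
$$
(If $w(A)-a_N>\vartheta_0\omega$, this is trivial.) This is the lower estimate of \cite[Theorem~1.1]{Paa26} with a constant of optimal order, as the first example in Section~\ref{secopt} shows.

\section{Proof of Proposition~\ref{propA}}\label{secA}

For $f\in L^*$, put $y_i=y_i(f)=m_i\ip f{b_i}\ge0$, and let $Z_i=X_{z_i}$. Since $\Lambda f=\sum_iy_ib_i$, it follows from \eqref{dual} and \eqref{decomp} that
\begin{equation}\label{expand}
1=\sum_iy_i+\int_{A_0}\ip fv\,d\nu,\qquad f=\sum_iy_iz_i+\int_{A_0}\ip fv\,v\,d\nu.
\end{equation}
As $0\le\ip fv\le1$, we obtain
$$
\ip Xf-\tau\le\sum_iy_i(Z_i-\tau)+\int_{A_0}(X_v-\tau)_+\,d\nu.
$$
The last term has expectation at most $\eta\omega$. Define
$$
Q=\big(\max_iZ_i-\tau\big)_+-\Big(\max_{f\in L^*}\sum_iy_i(f)(Z_i-\tau)\Big)_+.
$$
Then $Q\ge0$ because $\sum_iy_i\le1$. By Corollary~\ref{Dsmall} and Lemma~\ref{base}~(ii),
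\begin{equation}\label{EQ}
\E Q\le w_\tau(\{z_1,\ldots,z_N\})-w_\tau(L^*)+\eta\omega\lesssim\vartheta\omega.
\end{equation}
All three assertions come from lower bounds for $Q$ on events where exactly one $Z_j$ exceeds $\tau$. We write $\Delta'=\conv\{b_1,\ldots,b_N\}\subset L$, and $\lambda^+,\lambda^-$ for the coordinatewise positive and negative parts of a vector $\lambda$.

\medskip\noindent{\bf The Hausdorff distances.}
Let $x\in L$ and $\lambda=\lambda(x)=U^{-1}x$. Then $\sum_i\lambda_i=1$ and $\|\lambda\|\le1.01$. Let $E_j$ be the event that
$$
X_{\hat z_j}\in\Big[\tau+\frac2\tau,\tau+\frac3\tau\Big]\quad\text{and}\quad Z_i+\frac{\tau\lambda_i^+}{10m_i}\le\tau\ \text{ for all }i\ne j.
$$
By \eqref{zi}, $Z_j\ge\tau+1/\tau$ on $E_j$, so these events are disjoint. Condition on $X_{\hat z_j}=t$ and apply Lemma~\ref{union} with $\alpha_i=t|\ip{\hat z_j}{z_i}|/\tau+\lambda_i^+/(10m_i)$ for $i\ne j$. This shows that $\Prob(E_j)\gtrsim\tail(\tau)=\tau\omega$.

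Every $f\in L^*$ satisfies $\sum_iy_i\lambda_i/m_i=\ip fx\ge0$. On $E_j$ we therefore have
$$
\sum_iy_i(Z_i-\tau)\le\sum_iy_i\Big(Z_i-\tau+\frac{\tau\lambda_i}{10m_i}\Big)\le y_j\Big(Z_j-\tau+\frac{\tau\lambda_j}{10m_j}\Big),
$$
and hence $Q\gtrsim\min\{1/\tau,\tau\lambda_j^-\}$. Put $d_j=1-\max_{f\in L^*}y_j(f)$. On $E_j$ we also have $\sum_iy_i(Z_i-\tau)\le(1-d_j)(Z_j-\tau)$, and hence $Q\ge d_j/\tau$. So \eqref{EQ} gives $\sum_j\min\{1,\tau^2\lambda_j^-\}+\sum_jd_j\lesssim\vartheta$. As $\vartheta_0$ is small, we conclude that
\begin{equation}\label{negpart}
\|\lambda(x)^-\|_1\lesssim\vartheta/\tau^2\ \text{ for all }x\in L,\qquad\sum_jd_j\lesssim\vartheta.
\end{equation}

The point $U\lambda^+/\|\lambda^+\|_1$ of $\Delta'$ is within distance $2\|\lambda^-\|_1$ of $x$. Thus $\delta_H(L,\Delta')\lesssim\vartheta/\tau^2$. By Lemma~\ref{pointed}, each point of $L\cap S^{N-1}$ is within distance $C\vartheta/\tau^2$ of some $b_j$. Lemma~\ref{clusters}~(iii) gives $\eta=0$ and $\|u_j-b_j\|\lesssim\vartheta/\tau^2$ for all $j$. With $O$ from Lemma~\ref{rotation}, assertion (i) follows.

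Since $\eta=0$, \eqref{expand} shows that $L^*\subset\conv\{z_1,\ldots,z_N\}$, and that each $z_j$ is within distance $Cd_j$ of $L^*$. By \eqref{zi} and Lemma~\ref{rotation},
\begin{equation}\label{zO}
\Big(\sum_i\|z_i-Oe_i\|^2\Big)^{1/2}\lesssim\vartheta/\tau^2.
\end{equation}
Together with \eqref{negpart}, this proves (ii).

\medskip\noindent{\bf The volume of $L\setminus\Delta'$.}
Put $\xi_i=X_{Oe_i}$ and $\zeta_i=-\log\Phi(\xi_i)$. The $\zeta_i$ are independent standard exponential variables. We need two classical properties of distributions with increasing failure rate (see \cite{BaP65}).

\begin{lemma}\label{IFR}
Let $F\ge0$ be concave on $[0,\infty)^N$ and let $h=\E F(\zeta)$. Then $\Prob(F(\zeta)\ge h)\ge1/e$. If $h<1$, then $\E e^{F(\zeta)}\le1/(1-h)$.
\end{lemma}

\begin{proof}
We may assume $h>0$. By Pr\'ekopa's theorem \cite{Pre73}, the function $P(t)=\Prob(F(\zeta)\ge t)$ is log-concave, and $P(0)=1$. The variable $P(F(\zeta))$ stochastically dominates a uniform variable on $[0,1]$. So Jensen's inequality gives $-\log P(h)\le1$. Next, $P(t)-e^{-t/h}$ has integral zero over $[0,\infty)$ and changes sign at most once, from positive to negative. Hence
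$$
\E e^{F(\zeta)}=1+\int_0^\infty e^tP(t)\,dt\le1+\int_0^\infty e^{t-t/h}\,dt=\frac1{1-h}.\qedhere
$$
\end{proof}

For $\lambda\in[0,\infty)^N$, define
$$
F_j(\lambda)=\inf\Big\{\sum_{i\ne j}\frac{\ip f{b_i}}{\ip f{b_j}}\,\lambda_i:\ f\in L^*,\ \ip f{b_j}>0\Big\},\qquad h_j=\E F_j(\zeta).
$$
The function $F_j$ is non-negative, concave, positively homogeneous and non-decreasing in each variable, and it does not depend on $\lambda_j$. A maximizer of $y_j$ shows that $F_j(\one)\lesssim d_j$. If $U\lambda$ lies in the cone generated by $L$, then $\sum_i\ip f{b_i}\lambda_i\ge0$ for all $f\in L^*$, and so
\begin{equation}\label{height}
\lambda_j^-\le F_j(\lambda^+)\quad\text{for all }j.
\end{equation}

We claim that
\begin{equation}\label{hsum}
\sum_jh_j\lesssim\vartheta/\tau^2.
\end{equation}
Put $\bar\zeta_i=\min\{\zeta_i,1\}$. Since $\E(\zeta_i\mid\bar\zeta)\le2\bar\zeta_i$, Jensen's inequality gives $\E F_j(\bar\zeta)\ge h_j/2$. Let $E_j'$ be the event that
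$$
\xi_j\in\Big[\tau+\frac2\tau,\tau+\frac3\tau\Big],\quad F_j(\bar\zeta)\ge\frac{h_j}2,\quad
\max_{i\ne j}\xi_i\le\tau-\frac2\tau,\quad\max_i|Z_i-\xi_i|\le\frac1\tau.
$$
Condition on a value of $\xi_j$ in this interval. The second condition holds with probability at least $1/e$, by Lemma~\ref{IFR} applied to the concave function $\zeta\mapsto F_j(\bar\zeta)$. The third fails with probability at most $Cp$. The fourth fails with probability at most $C\vartheta^2$, because \eqref{zO} gives
$$
\E\big(\|Z-\xi\|^2\mid\xi_j\big)\lesssim(1+\xi_j^2)\,\vartheta^2/\tau^4\lesssim\vartheta^2/\tau^2.
$$
Hence $\Prob(E_j')\gtrsim\tau\omega$, and these events are disjoint.

On $E_j'$ we have $Z_j\ge\tau+1/\tau$, and $\tau-Z_i\ge\tau\bar\zeta_i/4$ for $i\ne j$. Indeed, if $\xi_i\le\tau/2$, then $\tau-Z_i\ge\tau/4$. If $\xi_i>\tau/2$, then $\zeta_i\le2\tail(\tau/2)\le\tau^{-2}$, while $\tau-Z_i\ge1/\tau$. For $f\in L^*$, the definition of $F_j$ now gives
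$$
\sum_iy_i(Z_i-\tau)\le y_j\big(Z_j-\tau-c\,\tau F_j(\bar\zeta)\big)\quad\text{on }E_j'.
$$
Thus $Q\gtrsim\min\{1/\tau,\tau h_j\}$ on $E_j'$, and \eqref{hsum} follows from \eqref{EQ}.

The ratio $V(L)/V(\Delta')$ is the integral of $e^{-\sum_i\lambda_i}$ over those $\lambda$ for which $U\lambda$ lies in the cone generated by $L$. Split the integral according to the set $\mathcal J$ of negative coordinates. By \eqref{height}, the monotonicity of the $F_j$ and Lemma~\ref{IFR},
$$
\frac{V(L)}{V(\Delta')}\le\sum_{\mathcal J}\E\prod_{j\in\mathcal J}\big(e^{F_j(\zeta)}-1\big)=\E e^{\sum_jF_j(\zeta)}\le\frac1{1-\sum_jh_j}.
$$
Hadamard's inequality gives $V(\Delta')=|\det U|\,V(\Delta)\le V(\Delta)$. Hence
\begin{equation}\label{vol1}
V(L\setminus\Delta')\lesssim(\vartheta/\tau^2)V(\Delta).
\end{equation}

\medskip\noindent{\bf The volume difference of $\Delta'$ and $O\Delta$.}
Put $t_j=\int\lambda_j(v)^-d\nu$. Since $\eta=0$, we have $\int\lambda_i(v)\,d\nu=m_i$, and so $\int\lambda_i(v)^+d\nu=m_i+t_i$. By \eqref{height} and the superadditivity of $F_j$,
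$$
t_j\le F_j\Big(\int\lambda(v)^+d\nu\Big)\lesssim d_j\big(2+\max_it_i\big).
$$
By \eqref{negpart}, this gives first $\max_it_i\le1$ and then $\sum_jt_j\lesssim\vartheta$. Using \eqref{negpart} once more, we get $\int\|\lambda(v)^-\|_1^2\,d\nu\lesssim\vartheta^2/\tau^2$.

In the coordinates $\lambda$, the decomposition \eqref{decomp} reads
$$
G^{-1}=\diag(m_1,\ldots,m_N)+\sum_i\int_{A_i}(\lambda(v)-e_i)\otimes(\lambda(v)-e_i)\,d\nu.
$$
As the coordinates of $\lambda(v)$ add up to $1$,
$$
\|\lambda(v)-e_i\|_1\le2|1-\lambda_i(v)|+2\|\lambda(v)^-\|_1\lesssim\|v-b_i\|+\|\lambda(v)^-\|_1.
$$
It follows that $\|G^{-1}-\Id\|_1\lesssim\sigma^2+\vartheta^2/\tau^2\lesssim\vartheta/\tau^2$. The Neumann series gives the same bound for $\|G-\Id\|_1$. By Lemma~\ref{rotation}, $M=U^{-1}O$ satisfies $\|M-\Id\|_1\lesssim\vartheta/\tau^2$.

The point $O\zeta/\|\zeta\|_1$ is uniformly distributed in $O\Delta$. It lies outside $\Delta'$ exactly when $M\zeta$ has a negative coordinate. Hence
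$$
\frac{V(O\Delta\setminus\Delta')}{V(\Delta)}\le\sum_j\Prob\Big(M_{jj}\zeta_j<\sum_{i\ne j}|M_{ji}|\zeta_i\Big)\le\sum_j\sum_{i\ne j}\frac{|M_{ji}|}{M_{jj}}\lesssim\frac\vartheta{\tau^2}.
$$
Since $V(\Delta')\le V(\Delta)$, we have $\delta_\vol(\Delta',O\Delta)\le2V(O\Delta\setminus\Delta')$. Together with \eqref{vol1}, this proves (iii).\hfill$\Box$

\section{Proofs of the theorems}

From now on $p$ and $\vartheta_0$ are fixed, so that $\tau\asymp a_N\asymp\sqrt{\log n}$. By \eqref{dictionary}, a relative deficit $\varepsilon$ corresponds to
$$
\vartheta=\varepsilon a_N/\omega\asymp n\log n\cdot\varepsilon.
$$
Thus $\vartheta/\tau\asymp n\sqrt{\log n}\,\varepsilon$ and $\vartheta/\tau^2\asymp n\varepsilon$, and $\vartheta\le\vartheta_0$ if $\varepsilon\le c/(n\log n)$.

\medskip\noindent{\bf Proof of Theorems~\ref{Lowner}, \ref{width}~(i) and \ref{measures}.}
Let $\varepsilon\le c/(n\log n)$. Theorem~\ref{Lowner} is Proposition~\ref{propA}~(i) and (iii). Theorem~\ref{width}~(i) is Proposition~\ref{propA}~(ii) for the lift $L$ of $K^\circ$, since then $L^*$ is the lift of $-K/n$. Theorem~\ref{measures} follows from Propositions~\ref{propA}~(i) and \ref{propB}, because $Z_\infty(\mu)\cap S^{n-1}=\supp\mu$.

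For larger $\varepsilon$, the asserted bounds are trivial. Subsets of $B^n$ have Hausdorff distance at most $2$, and bodies in John position lie in $nB^n$.\hfill$\Box$

\medskip\noindent{\bf Proof of Theorems~\ref{John} and \ref{width}~(ii).}
If $\varepsilon>c^n$, the assertions follow from the same inclusions and from $V(nB^n)\le(Cn)^{n/2}$. So let $\varepsilon\le c^n$ for a small $c$.

Let $K_0$ be $K^\circ$ in Theorem~\ref{John} and $K$ in Theorem~\ref{width}~(ii). By Proposition~\ref{propB}, after an orthogonal transformation each vertex of $\Delta_n$ is within distance $Cn\log n\cdot\varepsilon$ of $K_0$. Since $B^n\subset n\Delta_n$, a comparison of support functions gives
\begin{equation}\label{incl}
(1-\varrho)\Delta_n\subset K_0,\qquad\varrho=Cn^2\log n\cdot\varepsilon\le1/2.
\end{equation}

In Theorem~\ref{John}, this means that $K\subset\Delta^+=(1-\varrho)^{-1}\Delta_n^\circ\subset2nB^n$. We have $\ell(\Delta_n^\circ)\le\sqrt n$, so \eqref{ell} yields
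$$
Cn^3\varepsilon\ge\ell(K)-\ell(\Delta^+)\ge\frac{V(\Delta^+\setminus K)}{(2\pi)^{n/2}}\int_0^\infty t^ne^{-2n^2t^2}dt\ge\Big(\frac cn\Big)^{n/2}V(\Delta^+\setminus K).
$$
Thus $V(\Delta^+\setminus K)\le(Cn)^{n/2}\varepsilon$. Since $1\le V(\Delta_n^\circ)\le C^n$, we also have $V(\Delta^+\setminus\Delta_n^\circ)\le C^n\varepsilon$, and (i) follows.

For (ii) we argue as in \cite{BFH21}. Suppose that $(1-t)v\notin K$ for a vertex $v$ of $\Delta^+$ and some $t\in(0,1)$. Then a half-space disjoint from $K$ contains the centroid of the simplex $(1-t)v+t\Delta^+\subset\Delta^+$. By Gr\"unbaum's inequality \cite{Gru60}, it contains at least the fraction $1/e$ of the volume of this simplex. Hence $t^n/e\le V(\Delta^+\setminus K)$, and $t\le C\sqrt n\,\varepsilon^{1/n}$. It follows that $\delta_H(K,\Delta^+)\lesssim n^{3/2}\varepsilon^{1/n}$. Finally, $\delta_H(\Delta^+,\Delta_n^\circ)\le2n\varrho\lesssim\varepsilon^{1/n}$.

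In Theorem~\ref{width}~(ii), put $r=\delta_H(K,(1-\varrho)\Delta_n)\le1$. By \eqref{incl}, the function $h_K-(1-\varrho)h_{\Delta_n}$ is non-negative. It is $2$-Lipschitz and attains the value $r$ on $S^{n-1}$. So it is at least $r/2$ on a cap of radius $r/4$, whose normalized measure is at least $(cr)^{n-1}$. Therefore
$$
(cr)^n\le W(K)-(1-\varrho)W(\Delta_n)\lesssim n^3\varepsilon,
$$
and $\delta_H(K,\Delta_n)\le r+\varrho\lesssim\varepsilon^{1/n}$.\hfill$\Box$

\section{Optimality of the estimates}\label{secopt}

Put $\xi_i=X_{e_i}$. We need the estimate
\begin{equation}\label{gap}
a_{k+1}-a_k=\int_\R\Phi^k\,\tail\lesssim\frac1{k\sqrt{\log(k+1)}}.
\end{equation}
To see it, split the integral at $t=\sqrt{\log(k+1)}$. Above $t$, use $\tail\le g/t$. The part below $t$ is at most $(t+1)\Phi(t)^{k-1}$, which decays faster than any power of $k$.

\medskip\noindent{\bf Rotating a triangular face.}
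For $0<r\le1/3$, let $\lambda_1\ge\lambda_2$ be the roots of $t^2-(1+r)t+r(1+r)$, and let $\lambda_3=-r$. Then $\sum_i\lambda_i=\sum_i\lambda_i^2=1$, $0<\lambda_2\le3r$ and $1-\lambda_1\le1-\lambda_1^2\le10r^2$. The cyclic shifts of $(\lambda_1,\lambda_2,\lambda_3)$ form an orthonormal basis $e_1',e_2',e_3'\in H$ of the span of $e_1,e_2,e_3$, with $\ip{e_i'}{e_i}=\lambda_1$. Give these six vectors mass $1/2$ each, and give $e_4,\ldots,e_N$ mass $1$ each. The resulting measure is isotropic. Let $L$ be the convex hull of its support.

The support consists of $N+3$ points with mutual distances at least $r$. So its Hausdorff distance from any orthonormal basis is at least $r/2$. Lemma~\ref{pointed} gives $\delta_H(L,O\Delta)\ge r/18$ for all $O\in\mathcal O$. Also $\delta_\vol(L,O\Delta)\ge V(L)-V(\Delta)\ge rV(\Delta)$.

The set $L^*$ contains $e_j$ for $j>3$, and $(e_j+re_k+re_l)/(1+2r)$ whenever $\{j,k,l\}=\{1,2,3\}$. By symmetry, $\E[\xi_j-\xi_k;\,\xi_j=\max_i\xi_i]=a_N/n$ for $k\ne j$. Hence
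$$
a_N-w(L^*)\le6r\,a_N/n.
$$
Taking $r=n\varepsilon/6$ shows that the bounds of order $n\varepsilon$ in Theorems~\ref{Lowner} and \ref{measures} are attained throughout their range.

Next, let $Y=\max_{j>3}\xi_j$, with $Y=-\infty$ if $n=2$. We have $\xi_i=\lambda_1X_{e_i'}+(1-\lambda_1^2)^{1/2}\xi_i'$, where $\xi_i'$ is a standard Gaussian variable independent of $(X_{e_i'},Y)$. Therefore
$$
w(L)-a_N\le\sum_{i=1}^3\E\big[(X_{e_i'}-\xi_i)_+;\,X_{e_i'}>Y\big]\lesssim\frac{r^2\sqrt{\log n}+r}n.
$$
Taking $r=cn\sqrt{\log n}\,\varepsilon$ for $\varepsilon\le c/(n\log n)$ shows that the bound of order $n\sqrt{\log n}\,\varepsilon$ in Theorem~\ref{measures} is attained.

Finally, let $r=1/3$ and $n\ge3$. Then $w(L^*)\ge a_{N-3}$ and
$$
w(L)-a_N\le3\,\E(X_{e_1'}-Y)_+=3(a_{N-2}-a_{N-3}).
$$
By \eqref{gap}, both relative deficits are at most $C/(n\log n)$, while all the distances above are at least $c$. So neither the factor $n\log n$ nor the range $\varepsilon\le c/(n\log n)$ can be improved in Theorems~\ref{Lowner} and \ref{measures}. For the same reason, the constant in Theorem~\ref{width}~(ii) cannot tend to zero with $n$.

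\medskip\noindent{\bf Cutting off a vertex.}
Truncated simplices were used in \cite{BFH21} to bound the exponents. We keep track of the dimension. For $0<d\le1/3$, let $K_d$ be obtained from $\Delta_n^\circ$ by cutting off, at one vertex, a homothetic copy with ratio $d$. Then $B^n\subset K_d$, so $K_d$ is in John position. The lift of $-K_d/n$ is $P_d=\{y\in\Delta:y_1\le1-d\}$.

Suppose that $\delta_H(P_d,O\Delta)=\rho<d/10$. By Lemma~\ref{pointed}, each vertex of $O\Delta$ is within distance $9\rho$ of some $e_j$, and distinct vertices give distinct $j$. So $e_1$ is within distance $10\rho<d$ of $P_d$, which is false. Hence for every $T\in O(n)$,
$$
\delta_H(K_d,T\Delta_n^\circ)\ge nd/10,\qquad\delta_\vol(K_d,T\Delta_n^\circ)\ge d^nV(\Delta_n^\circ)\ge d^n.
$$

We have $a_N-w(P_d)=d(a_N-a_{N-1})$. By \eqref{gap}, the relative deficit of $W(K_d)$ is at most $Cd/(n\log n)$, so Theorem~\ref{width}~(i) is optimal.

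The points cut off have norm at least $n-dN\ge n/2$. So \eqref{ell} gives
$$
\ell(K_d)-\ell(\Delta_n^\circ)\le\frac{d^nV(\Delta_n^\circ)}{(2\pi)^{n/2}}\int_0^\infty t^ne^{-n^2t^2/8}\,dt\le\Big(\frac{Cd}{\sqrt n}\Big)^n.
$$
Since $\ell(\Delta_n^\circ)\ge c$, both parts of Theorem~\ref{John} are optimal up to the value of $C$. The mean width of $K_d^\circ$ has the same relative deficit as $\ell(K_d)$. In a fixed dimension, polarity is Lipschitz on convex bodies between $B^n/n$ and $nB^n$, so $\delta_H(K_d^\circ,T\Delta_n)$ is at least of order $d$. Hence the exponent $1/n$ in Theorem~\ref{width}~(ii) is optimal.

\end{document}
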